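# Edgeworth expansions of every order for the log determinant of a Gaussian sample correlation matrix, uniformly in the population correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat R$ be the sample correlation matrix of $m+1$ Gaussian observations in dimension $p\le m$. We prove Edgeworth expansions of every order for $\log\det\widehat R$. They hold in total variation, uniformly over all $m\ge p\ge2$ and all positive definite population correlation matrices $R$. They replace the term $p^{-1/3}$ in Zhao's Berry–Esseen bound by the optimal $m^{-1/2}$ and settle both problems left open in that work. We also find the worst-case error over $R$, with its exact constant.

## 1. Known and new results

Let $\widehat R$ be the Pearson correlation matrix of $m+1$ i.i.d. Gaussian vectors in $\mathbb R^p$ with positive definite correlation matrix $R$, where $m\ge p\ge2$. Put
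$$L=\log\det\widehat R,\qquad \tau^2=\operatorname{Var}L,\qquad Z=(L-\mathbb EL)/\tau,\qquad \gamma_r=\kappa_r(Z),$$
where $\kappa_r$ is the $r$th cumulant. Write $M=m/2$, $n_j=m-j+1$, $\nu=m-p+1$, and
$$B=R-I,\qquad \ell=\|R\|_{\rm op},\qquad a=\operatorname{tr}B^2,\qquad b=\operatorname{tr}B^2+\operatorname{tr}|B|^3 .$$

For $R=I$, the classical beta product gives the cumulants of $L$ in terms of polygamma functions [1, §4]:
$$\kappa_r^0=\sum_{j=1}^p\{\psi_{r-1}(n_j/2)-\psi_{r-1}(M)\}.$$
Set $V=\kappa_2^0$, $A=-\kappa_3^0$, $\lambda=A/V^{3/2}$ and $s^2=V+2a/m$. Zhao [2, Proposition 3.2] proved
$$0\le\tau^2-s^2\le 4a/m^2\le 2s^2/m. \tag{1}$$
Let $\mathcal N$ be standard normal, with density $\phi$, and let $Z^\circ=(L-\mathbb EL)/s$. By (1), replacing $Z$ by $Z^\circ$ changes the Kolmogorov distance $d_K$ and the total variation distance $d_{TV}$ from $\mathcal N$ by $O(1/m)$.

### Previous results

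For $R=I$, Heiny, Johnston and Prochno [3] proved a Berry–Esseen bound valid in all regimes. Xie and Sun [4] obtained higher-order expansions when $p/m$ has a limit in $(0,1)$. Zhao [1, Theorem 4.2] proved a one-term expansion of the distribution function with remainder $o(\lambda)$, uniformly in $m\ge p$. It gives $d_K(Z,\mathcal N)\sim\lambda/(6\sqrt{2\pi})$.

For $R\ne I$, central limit theorems were proved under spectral conditions by Jiang [5] and by Parolya, Heiny and Kurowicka [6], and for all $R$ by Zhao [2]. The best rate I know of is [1, Theorem 5.2]:
$$d_K(Z^\circ,\mathcal N)\le C\Big\{\lambda+\frac1p+\rho_R+\Big(\frac{p+a}{m^2s^2}\Big)^{1/3}\Big\}\le C'(\lambda+p^{-1/3}),\qquad \rho_R=\frac{\operatorname{tr}|B|^3}{m^2s^3}. \tag{2}$$
That paper ends with two problems. The first is to replace the cube-root term by an envelope of order $1/p+1/\sqrt m$. The second is to find an expansion for general $R$ in which the fourth cumulant leads when the third vanishes.

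### New results

Define
$$\delta=\frac1\tau\Big(\frac1\nu+\frac\ell m\Big),\qquad \Lambda=\frac{A+b/m^2}{\tau^3}.$$
Section 2 shows that, for every $R$,
$$\Lambda\le C(\lambda+\rho_R)\le C(\lambda+m^{-1/2}),\qquad \delta\le C\min\Big\{\frac1{\sqrt{\log p}},\ \frac m{p\nu}+\frac1{\sqrt m}\Big\}. \tag{3}$$

For $k\ge2$ let $P_t(w)=\sum_{r=3}^k\gamma_r(it)^rw^{r-2}/r!$. The Edgeworth density $f_k$ is defined by
$$\widehat f_k(t)=\int e^{itx}f_k(x)\,dx=e^{-t^2/2}\sum_{j=0}^{k-2}[w^j]\,e^{P_t(w)},$$
where $[w^j]$ extracts a Taylor coefficient. In terms of Hermite polynomials, $f_2=\phi$, $f_3=\phi(1+\gamma_3H_3/6)$, and $f_4=f_3+\phi(\gamma_4H_4/24+\gamma_3^2H_6/72)$.

**Theorem 1.** For each $k\ge2$ there is $C_k$ such that, for all $m\ge p\ge2$ and all $R$,
$$|\gamma_{k+1}|\le C_k\Lambda\delta^{k-2},\qquad \sup_{E\ {\rm Borel}}\Big|\mathbb P(Z\in E)-\int_Ef_k\Big|\le C_k\Lambda\delta^{k-2}.$$

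The case $k=2$ improves (2) to
$$d_{TV}(Z^\circ,\mathcal N)\le C(\lambda+\rho_R+1/m)\le C'(\lambda+m^{-1/2}).$$
This is $O(1/p+1/\sqrt m)$ when $p/m$ stays away from $1$. The term $\lambda$ is necessary already for $R=I$, so this solves the first problem. The case $k=4$ solves the second. The case $k=3$, $R=I$ strengthens [1, Theorem 4.2] to total variation, with remainder $O(\lambda\delta)$.

Next put $d_i=(B^2)_{ii}$ and
$$\Theta=\frac1{s^3}\Big\{A+\frac4{m^2}\Big(3a+2\operatorname{tr}B^3-3\sum_id_i^2\Big)\Big\}.$$
Let $R_\rho$ be the equicorrelation matrix, with all off-diagonal entries equal to $\rho$. All limits below are as $p\to\infty$, uniformly in $m\ge p$.

**Theorem 2.**

1. For all $m,p,R$,
$$d_K(Z,\mathcal N)=\frac{|\Theta|}{6\sqrt{2\pi}}+O\big(\Lambda(\delta+1/m)\big).$$
The same holds for $d_{TV}$, with the main term multiplied by $1+4e^{-3/2}$.
2. Fix $\varepsilon>0$. Uniformly over $R$ with smallest eigenvalue at least $1/3+\varepsilon$, we have $\Theta\asymp_\varepsilon\Lambda$ and $d_K(Z,\mathcal N)\sim\Theta/(6\sqrt{2\pi})$.
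3. The threshold $1/3$ is sharp. There are $\rho=\rho_{m,p}\to2/3$ such that, for $R=R_\rho$ and large $p$, we have $\Theta=0$ and
$$d_K(Z,\mathcal N)\sim\frac5{54m}\,\sup_x|(x^3-3x)\phi(x)|.$$

**Theorem 3.** We have
$$\sup_Rd_K(Z,\mathcal N)\sim\frac1{6\sqrt{2\pi}}\max\Big\{\lambda,\ \frac{4(m+p^2)}{p\sqrt{m(m+2p^2)}}\Big\}.$$
The same holds for $Z^\circ$, and for $d_{TV}$ with the extra factor $1+4e^{-3/2}$. Equicorrelation matrices attain the supremum asymptotically.

For example, if $p/m$ has a limit in $(0,1)$, the worst Kolmogorov error is asymptotic to $1/(3\sqrt{\pi m})$.

**Method.** We start from Zhao's decomposition [1, 2] of $L$ into a Wishart term and a nonlinear remainder. We compute the cumulants of the remainder under the complex measure obtained by tilting with the Wishart term. They are sums indexed by graphs, and we bound them by a Schatten-norm version of the operator factorization of Mingo and Speicher [7]. High frequencies are handled by a Malliavin-type integration by parts in Bartlett coordinates.

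Constants $c,C$ may depend on fixed orders such as $k,r,q,J$, but never on $m,p,R$. We do not compute them.

## 2. Preliminaries

For $q\ge1$ and $x\ge1/2$, the polygamma series gives $|\psi_q(x+it)|\le|\psi_q(x)|\asymp x^{-q}$. Hence, for $r\ge2$,
$$|\kappa_r^0|=\sum_j\int_{n_j/2}^M|\psi_r(x)|\,dx\asymp\sum_j\int_{n_j/2}^Mx^{-r}\,dx .$$
It follows that $V\asymp\sum_j(1/n_j-1/m)$ and
$$\frac{cp^2}{m^2}\le V\le\frac{Cp\log p}m,\qquad \frac{cV}m\le A\le\frac{CV}\nu,\qquad A\ge\frac c{\nu^3},\qquad |\kappa_r^0|\le\frac{CA}{\nu^{r-3}}\quad(r\ge3). \tag{4}$$
Since $\nu/n_j\ge1/(p-j+1)$, we also have
$$\nu^2V\ge c\sum_j(j-1)\frac\nu m\frac\nu{n_j}\ge c\sum_j\frac{j-1}{p(p-j+1)}\ge c'\log p.$$

The inequality $\ell\le1+\sqrt a$ gives $\delta\le2/(\nu\sqrt V)+(2m)^{-1/2}$. Also $a/(m^2s^3)\le1/(2m\sqrt V)\le C\lambda$, and $\rho_R\le a^{3/2}/(m^2s^3)\le(8m)^{-1/2}$. This proves (3). In particular $\delta\le C$.

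We shall also use
$$c\delta^3\le\Lambda\le C\delta,\qquad \tau^2\le Cm,\qquad m^{-3/2}\le C\delta,\qquad \frac{p+a}{m^2}\le\frac{p\ell}{m^2}\le C\tau^2\delta. \tag{5}$$
The bounds on $\Lambda$ follow from (4), $\ell^3\le4(1+b)$ and $b\le2a\ell$. The next two follow from (1), (4) and $a\le p^2$. The last uses $p+a=\operatorname{tr}R^2\le p\ell$ and $p/m\le C\tau$.

**The decomposition.** Let $\mu_1,\dots,\mu_p$ be the eigenvalues of $R$. Choose unit vectors $v_1,\dots,v_p\in\mathbb R^p$ with Gram matrix $R$ and $\sum_iv_iv_i^\top=\operatorname{diag}(\mu_j)$. Let $W$ have the Wishart law $W_p(m,I)$, and put $g_i=v_i^\top Wv_i/m-1$. Then $m(1+g_i)\sim\chi_m^2$.

Up to an additive constant, $L$ has the law of $\log\det W-\sum_i\log(1+g_i)$. We may therefore write $L-\mathbb EL=Y+U$, where $Y$ and $U$ are the centered versions of
$$\log\det W-\sum_ig_i\qquad\text{and}\qquad\sum_ih(g_i),\quad h(x)=x-\log(1+x).$$

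Define $U_J$ like $U$, using $h_J(x)=\sum_{d=2}^J(-x)^d/d$ in place of $h$. For $x>-1$,
$$|h(x)-h_J(x)|\le C|x|^{J+1}(1+|\log(1+x)|).$$
For every fixed $q$ we have $\|g_i\|_{L^q}\le Cm^{-1/2}$ and $\|\log(1+g_i)\|_{L^q}\le C$. Thus
$$\|U-U_J\|_{L^q}\le Cpm^{-(J+1)/2}\le C\tau m^{-(J-1)/2}. \tag{6}$$

## 3. A bound for graph sums

Graphs may have loops and multiple edges. Call a graph *Eulerian* if it is connected, has at least one edge, and has only even degrees. Such a graph has no bridge. For a graph $G$ on $\{1,\dots,n\}$ and a symmetric $p\times p$ matrix $X$, put
$$\mathcal S(G,X)=\sum_{i_1,\dots,i_n=1}^p\ \prod_{\{o,o'\}\in E(G)}X_{i_oi_{o'}}.$$
Write $\|\cdot\|_q$ for Schatten norms, $\|\cdot\|$ for the operator norm, and $\circ$ for the entrywise product.

**Lemma 4.** Let $X=O\operatorname{diag}(\xi_j)O^\top$, with $O$ real orthogonal and $\xi_j\in\mathbb C$. Suppose that $|X|=O\operatorname{diag}(|\xi_j|)O^\top$ has diagonal entries at most $2$. If $G$ is Eulerian with $n$ vertices and at least two edges, then
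$$|\mathcal S(G,X)|\le\begin{cases}C_G\|X\|_2^2,&n\le2,\\ C_G\|X\|_3^3\,\|X\|^{n-3},&n\ge3.\end{cases}$$

*Proof.* Let $x_i$ be the $i$th column of $\operatorname{diag}(\sqrt{\xi_j})O^\top$. Then $x_i^\top x_j=X_{ij}$, $x_i^*x_j=|X|_{ij}$ and $|x_i|^2\le2$. In particular $|X_{ij}|\le2$. If $n\le2$, the graph has two loops at its only vertex or two parallel edges between its two vertices, and the claim follows.

Let $n\ge3$. We allow a bounded weight $w_o(i_o)$ at each vertex $o$, and absorb the loops into these weights.

Entrywise multiplication by a matrix of inner products of vectors of length at most $\sqrt2$ has norm at most $2$ on every Schatten class. This is Schur's bound for the operator norm, and it extends by duality and interpolation. Let $P_d$ be the matrix with columns $x_i^{\otimes d}$, so that $P_d^*P_d=|X|^{\circ d}$. For $d\ge1$ and $1\le q\le\infty$ we obtain
$$\|X^{\circ d}\|_q\le C\|X\|_q,\qquad \|P_d\|_{2q}^2\le C\|X\|_q. \tag{7}$$

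The graph sum is the contraction, along the edges, of the vertex tensors $\sum_iw_o(i)x_i^{\otimes\deg o}$. Given an acyclic orientation, it can be evaluated one vertex at a time. A vertex with $d\ge1$ incoming and $d'\ge1$ outgoing edges acts by
$$P_{d'}\operatorname{diag}(w_o)P_d^\top,$$
tensored with the identity on the other open edges. By (7), this operator has norm at most $C\|w_o\|_\infty\|X\|$.

We use the $st$-numbering theorem [8]. Given an edge $\{o,o'\}$ of a 2-connected graph, the vertices can be ordered with $o$ first and $o'$ last so that every other vertex has an earlier and a later neighbor.

*Removing an end block.* Decompose $G$ into blocks, that is, maximal connected subgraphs without a cut vertex. Consider an end block with cut vertex $o$ and $n'$ other vertices, and fix the label $i_o=i$. Take an $st$-numbering from $o$ to a neighbor $o'$. Orient all edges forward, except one edge from $o'$ back to $o$. Since there are no bridges, every vertex other than $o$ has an incoming and an outgoing edge.

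The sum over their labels is obtained by applying $n'$ vertex operators to a tensor power of $x_i$ and pairing the result with $x_i$. So deleting the block multiplies $w_o$ by a function bounded by $C\|X\|^{n'}$ times the sup norms of the deleted weights.

By repeated deletion we reach either a single block with at least three vertices, or a three-vertex path whose edges have multiplicity at least two. It suffices to treat these graphs, with weights bounded by $1$.

*The path.* By Cauchy–Schwarz, the sum is bounded by
$$C\sum_j\Big(\sum_i|X_{ij}|^2\Big)^2=C\sum_j\big((|X|^2)_{jj}\big)^2\le C\sum_j|X|_{jj}(|X|^3)_{jj}\le C\|X\|_3^3 .$$

*A block with three vertices.* The sum is the trace of a product of three entrywise powers of $X$ and three diagonal contractions. Hölder's inequality and (7) bound it by $C\|X\|_3^3$.

*A block with $n\ge4$ vertices.* Orient the edges by an $st$-numbering. The first two vertices are adjacent, and each has an edge to one of the remaining vertices. Together they produce the tensor
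$$P_d\operatorname{diag}(w_1)X^{\circ e}\operatorname{diag}(w_2)P_{d'}^\top,\qquad d,d',e\ge1.$$
Its Euclidean norm is at most $\|P_d\|_8\|X^{\circ e}\|_4\|P_{d'}\|_8\le C\|X\|_4^2$. The same holds for the last two vertices. Each other vertex costs a factor $C\|X\|$. The sum is therefore at most $C\|X\|_4^4\|X\|^{n-4}\le C\|X\|_3^3\|X\|^{n-3}$. ∎

## 4. Cumulants under a complex tilt

Throughout this section $z$ is purely imaginary. Put
$$u=z/M,\qquad\alpha=M+z,\qquad B_z=B(I+uR)^{-1},\qquad R_z=I+B_z .$$
Then $|\alpha|\ge M$ and $|B_z|\preceq|B|\preceq R+I$, so Lemma 4 applies to $B_z$. For a single loop, $\operatorname{tr}B=0$ gives $\operatorname{tr}B_z=-\frac u{1+u}\operatorname{tr}(BB_z)$, which has modulus at most $a$. Hence, for Eulerian $G$ with at most $r$ vertices,
$$|\mathcal S(G,B_z)|\le Ca\quad(r=2),\qquad|\mathcal S(G,B_z)|\le Cb\,\ell^{r-3}\quad(r\ge3). \tag{8}$$
Direct differentiation gives
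$$\partial_zB_z=-(B_z+B_z^2)/\alpha. \tag{9}$$

For complex symmetric $H$ with $I+\operatorname{Re}H\succ0$, the matrix gamma integral [9, Theorem 2.1.11] gives
$$\mathbb E\big[(\det W)^ze^{-\operatorname{tr}(HW)/2}\big]=2^{pz}\det(I+H)^{-\alpha}\prod_j\frac{\Gamma(n_j/2+z)}{\Gamma(n_j/2)},$$
with the branch continued from $H=0$. Taking $H=u\operatorname{diag}(\mu_j)$ shows that $\mathbb Ee^{zY}=e^{K(z)}$, where $K(0)=K'(0)=0$ and
$$K''(z)=\sum_j\psi_1(n_j/2+z)-\frac p\alpha+\frac{\operatorname{tr}B_z^2}\alpha. \tag{10}$$

Define $\mathbb E^zF=e^{-K(z)}\mathbb E[Fe^{zY}]$, and let $\kappa^z$ denote cumulants formed from these moments. Since $R_z=(1+u)R(I+uR)^{-1}$, the same integral gives, for small $w\in\mathbb C^p$,
$$\mathbb E^z\exp\Big(\sum_iw_i(1+g_i)\Big)=\det\big(I-\operatorname{diag}(w)R_z/\alpha\big)^{-\alpha}.$$
Expanding the logarithm yields
$$\kappa^z(g_i)=(B_z)_{ii},\qquad \kappa^z(g_{i_1},\dots,g_{i_d})=\alpha^{1-d}\sum_{\sigma}\prod_{l=1}^d(R_z)_{i_li_{\sigma(l)}}\quad(d\ge2), \tag{11}$$
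where $\sigma$ runs over the $d$-cycles on $\{1,\dots,d\}$.

Fix $J\ge3$. Put $c_0=K$ and $c_k(z)=\kappa_k^z(U_J)$ for $k\ge1$. A superscript $I$ denotes the same quantity for $R=I$.

**Lemma 5.** Let $k\ge1$.

1. The difference $c_k-c_k^I$ is a finite linear combination of terms $\alpha^{-n}\mathcal S(G,B_z)$, where $n\ge k-1$ and $G$ is Eulerian with at most $k$ vertices.
2. The terms with $n=k-1$ vanish to second order at $z=0$.
3. Apart from the centering constant when $k=1$, $c_k^I$ is $p\alpha^{-k}$ times a polynomial in $1/\alpha$.

The graphs and all coefficients depend only on $k$ and $J$.

*Proof.* By multilinearity, it suffices to consider
$$\sum_{i_1,\dots,i_k}\kappa^z(g_{i_1}^{q_1},\dots,g_{i_k}^{q_k}),\qquad 2\le q_l\le J.$$
The Leonov–Shiryaev formula [10] writes each summand as a sum over partitions $\pi$ of the $\sum q_l$ factors that connect the $k$ groups. A partition contributes the product of the joint cumulants of its parts. The formula is algebraic, so it holds for $\mathbb E^z$.

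Insert (11), and regard the groups as vertices. A singleton part gives a loop carrying $B_z$. Every other part gives a closed walk whose edges carry $R_z$. The resulting graph is Eulerian. Its coefficient is $\alpha^{-n}$ with $n=\sum_{P\in\pi}(|P|-1)$, and connectedness forces $n\ge k-1$.

Expand $R_z=I+B_z$ on each edge and contract the edges carrying $I$. Contraction preserves connectedness and even degrees. A term with no $B_z$ left equals $p\alpha^{-n}$, and these terms make up $c_k^I$. This proves part 1.

If $\pi$ has $e$ singletons, then $n\ge(2k-e)/2$. Terms without $B_z$ have $e=0$, so $n\ge k$, which proves part 3. If $n=k-1$, then $e\ge2$. Each singleton gives a factor $(B_z)_{ii}$, which vanishes at $z=0$. This proves part 2. ∎

**Proposition 6.** For $j,k\ge0$ with $r=j+k\ge3$, and all imaginary $z$,
$$|c_k^{(j)}(z)|\le C\tau^r\Lambda\delta^{r-3}\le C\tau^r\delta^{r-2}. \tag{12}$$
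Moreover $c_1(0)=0$ and
$$|c_1'(0)|+|c_2(0)|\le C\tau^2\delta. \tag{13}$$

*Proof.* By (9), differentiating $\alpha^{-n}\mathcal S(G,B_z)$ raises $n$ by one, and either keeps $G$ or subdivides one edge. So $(c_k-c_k^I)^{(j)}$ is a combination of Eulerian terms with $n\ge r-1$ and at most $r$ vertices. For $k=0$ this follows by starting from the last term of (10). By (8),
$$|(c_k-c_k^I)^{(j)}|\le Cb\,\ell^{r-3}m^{1-r}.$$

For $k\ge1$, Lemma 5 gives $|(c_k^I)^{(j)}|\le Cpm^{-r}$. For $k=0$, write
$$(K^I)''=\sum_j\{\psi_1(n_j/2+z)-\psi_1(\alpha)\}+p\sum_{l\ge0}\frac1{(\alpha+l)^2(\alpha+l+1)}.$$
This gives $|(K^I)^{(r)}|\le|\kappa_r^0|+Cpm^{-r}$. By (4), both null bounds are at most $CA\nu^{3-r}$. Finally,
$$A\nu^{3-r}+b\,\ell^{r-3}m^{1-r}\le\tau^r\Lambda\delta^{r-3},$$
which proves (12).

In (13), the terms with $n=k-1$ contribute nothing, by Lemma 5(2). The others are $O((p+a)/m^2)$, by (8) and Lemma 5(3). Now use (5). ∎

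The number $c_k^{(j)}(0)$ is the ordinary joint cumulant of $j$ copies of $Y$ and $k$ copies of $U_J$. Hence
$$\kappa_r(Y+U_J)=\sum_{k=0}^r\binom rkc_k^{(r-k)}(0). \tag{14}$$
The variance of $(Y+U_J)/\tau$ is bounded by (6), and its higher cumulants are bounded by (12). So each of its moments is bounded. By (6) the same holds for $Z$, and
$$\gamma_r=\tau^{-r}\kappa_r(Y+U_J)+O(m^{-(J-1)/2}). \tag{15}$$
Taking $J\ge3r+1$ and using (5), we obtain the first assertion of Theorem 1:
$$|\gamma_r|\le C\Lambda\delta^{r-3}\le C\delta^{r-2}\qquad(r\ge3). \tag{16}$$

**Lemma 7.** With $d_i'=(BR^2)_{ii}$,
$$\kappa_3(L)=-A-\frac{3a+2\operatorname{tr}B^3-3\sum_id_i^2}{M^2}+O\Big(\frac b{m^3}+\frac1{m^5}\Big),$$
$$\begin{aligned}\kappa_4(L)=\kappa_4^0+\frac1{M^3}\Big\{&12a+16\operatorname{tr}B^3+6\operatorname{tr}B^4-24\sum_id_id_i'\\&+8\sum_id_i^3+12\sum_{i,j}d_id_jR_{ij}^2\Big\}+O\Big(\frac{b\ell}{m^4}+\frac1{m^5}\Big).\end{aligned}$$

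*Proof.* Let $r\in\{3,4\}$ and take $J$ large. Apply (14) and (15) to both $R$ and $I$, and recall that $\tau^2\le Cm$. Up to $O(m^{-5})$, the difference $\kappa_r(L)-\kappa_r^0$ is then the $r$th derivative at $0$ of $\sum_{k\le r}z^k(c_k-c_k^I)/k!$.

For $k\ge1$, the terms of Lemma 5 with $n\ge k$ contribute $O(b\,\ell^{r-3}m^{-r})$, by (8) and (9). Those with $n=k-1$ vanish to order $k+2$ after multiplication by $z^k$, so they matter only for $k\le2$. For $k=1$, all parts of the partition are singletons. For $k=2$, one pair joins the two groups and all other parts are singletons.

What remains is therefore
$$K-K^I+z\sum_ih_J(y_i)+\frac{z^2}{2\alpha}\sum_{i,j}h_J'(y_i)h_J'(y_j)(R_z)_{ij}^2,$$
where $y_i=(B_z)_{ii}=-ud_i+u^2d_i'-\cdots$ and
$$K-K^I=-\alpha\operatorname{tr}\log(I+zB/\alpha)=\frac{z^2a}{2\alpha}-\frac{z^3\operatorname{tr}B^3}{3\alpha^2}+\frac{z^4\operatorname{tr}B^4}{4\alpha^3}-\cdots .$$
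Substitute $\alpha=M(1+u)$ and read off the coefficients of $z^3$ and $z^4$. ∎

## 5. Proof of Theorem 1

### Low frequencies

**Lemma 8.** Fix $k\ge2$. If $\delta$ is small enough and $|t|\le\delta^{-1/6}$, then
$$|\mathbb Ee^{itZ}-\widehat f_k(t)|\le C\delta^{k-1}(1+|t|)^{3k}e^{-t^2/2}+C\delta^k.$$

*Proof.* Take $J=6k+3$, so that $m^{-(J-1)/2}\le C\delta^{2k}$. Put $z=it/\tau$ and $x_l=z^lc_l(z)$. Proposition 6 and Taylor's formula give
$$|x_1|+|x_2|\le C\delta(t^2+|t|^3),\qquad |x_l|\le C|t|^l\delta^{l-2}\quad(l\ge3).$$
Thus $|x_l|\le C\delta^{l/6}$ for $1\le l\le J$.

The same proposition gives $|c_l(0)|\le C(\tau\delta^{1/3})^l$ for $l\ge1$. As $J+1$ is even, $\mathbb E|zU_J|^{J+1}\le C\delta^{(J+1)/6}\le C\delta^k$. By (6) and Taylor's formula for $e^{zU_J}$,
$$\mathbb Ee^{itZ}=e^{K(z)}\sum_{l=0}^J\frac{z^l\,\mathbb E^zU_J^l}{l!}+O(\delta^k).$$

By the moment–cumulant relation, this sum is the degree-$J$ Taylor polynomial of $w\mapsto\exp(\sum_{l=1}^Jx_lw^l/l!)$, evaluated at $w=1$. That function is bounded on $|w|\le\delta^{-1/6}$. Cauchy's estimate and $|e^{K(z)}|\le1$ give
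$$\mathbb Ee^{itZ}=\exp\Big(\sum_{l=0}^J\frac{z^lc_l(z)}{l!}\Big)+O(\delta^k).$$

For $l\le k$, expand $c_l$ at $0$ to order $k-l$. Bound the remainders, and the terms with $l>k$, by (12). By (14) and (15), the exponent equals
$$-t^2/2+P_t(1)+O\big(\delta^{k-1}(1+|t|)^{k+1}\big),$$
and the error term is bounded in our range of $t$.

By (16), $P_t(w)$ is bounded on $|w|\le\delta^{-1}(1+|t|)^{-3}$. This radius is at least $2$ for small $\delta$. A second application of Cauchy's estimate gives
$$e^{P_t(1)}=\sum_{j=0}^{k-2}[w^j]e^{P_t(w)}+O\big(\delta^{k-1}(1+|t|)^{3(k-1)}\big).$$
Combining the last three displays proves the lemma. ∎

### High frequencies

**Lemma 9.** Fix $N\ge1$. If $\delta$ is small enough, there is a random variable $\chi\in[0,1]$ such that
$$\mathbb E(1-\chi)\le C\delta^N,\qquad|\mathbb E[\chi e^{itZ}]|\le C(1+|t|)^{-N}\quad(t\in\mathbb R).$$

*Proof.* By Bartlett's decomposition [9, Theorem 3.2.14], $W=TT^\top$ with $T$ lower triangular and with independent entries. The diagonal entries satisfy $T_{jj}>0$ and $T_{jj}^2\sim\chi^2_{n_j}$, and the entries below the diagonal are standard normal.

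For a position $e=(j,j')$ with $j\ge j'$, put $n_e=n_j$ if $j=j'$ and $n_e=1$ otherwise. Put $\mu_e=\mu_j$. Then
$$Y=\sum_j\log T_{jj}^2-\frac1m\sum_e\mu_eT_e^2+\text{const}.$$
Define
$$\xi_e=\frac{\mathbf 1_{\{j=j'\}}}{n_e}-\frac{\mu_e}m,\qquad \omega^2=\sum_en_e\xi_e^2=\sum_j\Big(\frac1{n_j}-\frac1m\Big)+\frac am\asymp\tau^2 .$$
Let $\beta_e=\xi_e/\omega$. Then $\sum_en_e\beta_e^2=1$ and $|\beta_e|\le1$. Set
$$D=\sum_e\beta_eT_e\frac\partial{\partial T_e},\qquad\Delta=\sum_e\beta_e(T_e^2-n_e),\qquad F=\frac{Y+U}\omega .$$
On each orthant, $D$ is a constant vector field in the coordinates $\log|T_e|$. Integrating by parts in these coordinates gives
$$\mathbb E[Df]=\mathbb E[f\Delta]\qquad\text{for smooth $f$ with }f,Df\in L^2. \tag{17}$$

We claim that, for fixed $q,l$ and small $\delta$,
$$\|D^l\Delta\|_{L^q}\le C\ \ (l\ge0),\qquad\|DF-2\|_{L^q}\le C\sqrt\delta,\qquad\|D^lF\|_{L^q}\le C\ \ (l\ge2). \tag{18}$$

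The Marcinkiewicz–Zygmund inequality gives $\|\sum_ew_e(T_e^2-n_e)\|_{L^q}^2\le C\sum_en_ew_e^2$ for real $w_e$. This bounds $\Delta$. For $l\ge1$, the triangle inequality bounds $D^l\Delta=2^l\sum_e\beta_e^{l+1}T_e^2$. Next,
$$DY=2\omega-\frac2m\sum_e\beta_e\mu_e(T_e^2-n_e),\qquad D^lY=-\frac{2^l}m\sum_e\beta_e^l\mu_eT_e^2\quad(l\ge2).$$
In the same way, $DY-2\omega$ and $D^lY$ for $l\ge2$ have $L^q$ norm at most $C\ell/m\le C\omega\delta$.

To treat $U$, put $\sigma_i^2=\sum_{e=(j,j')}v_i(j)^2n_e\beta_e^2$. Then $\sigma_i\le1$ and $\sum_i\sigma_i^2\le\ell$. For $l\ge1$, the matrix $D^lT$ has entries $\beta_e^lT_e$. Splitting it into its diagonal part and its Gaussian part shows that the length of $(D^lT)^\top v_i$ has $L^q$ norm at most $C\sigma_i$. The length of $T^\top v_i$ has $L^q$ norm at most $C\sqrt m$. Since $1+g_i=|T^\top v_i|^2/m$, Leibniz's rule gives
$$\|D^lg_i\|_{L^q}\le C\sigma_i/\sqrt m\qquad(l\ge1).$$

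By (5), small $\delta$ forces $m$ to be large, so any fixed negative moment of $1+g_i$ is bounded. Hence $\|h'(g_i)\|_{L^q}\le Cm^{-1/2}$ and $\|h^{(l)}(g_i)\|_{L^q}\le C$. The chain rule and (5) now give
$$\|D^lU\|_{L^q}\le\frac Cm\sum_i\sigma_i\le\frac{C\sqrt{p\ell}}m\le C\omega\sqrt\delta\qquad(l\ge1).$$
This proves (18).

Fix a smooth $\eta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Put $\chi=\eta(DF)$. Markov's inequality and (18) give $\mathbb E(1-\chi)\le C\delta^N$.

Let $G_0=\chi$ and $G_{l+1}=\Delta G_l/DF-D(G_l/DF)$, all taken to be zero where $DF\le1/2$. Applying (17) to $f=e^{itF}G_l/DF$ gives
$$it\,\mathbb E[G_le^{itF}]=\mathbb E[G_{l+1}e^{itF}].$$
Each $G_l$ is a polynomial in $\Delta,D\Delta,\dots$ and $D^2F,D^3F,\dots$, whose coefficients are bounded functions of $DF$. So (18) justifies each use of (17) and gives $\mathbb E|G_N|\le C$. Thus $|\mathbb E[\chi e^{itF}]|\le C|t|^{-N}$. Since $Z=(\omega/\tau)F$ and $\omega\asymp\tau$, the lemma follows. ∎

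### Conclusion

Fix $k$. By (5), $\delta^{k+1}\le C\Lambda\delta^{k-2}$, and by (16), $\|f_k\|_{L^1}\le C$. So we may assume that $\delta$ is small.

Take $\chi$ from Lemma 9 with $N=6k+13$. The measure $E\mapsto\mathbb E[\chi\mathbf 1_{\{Z\in E\}}]$ has an integrable Fourier transform, and hence a density $\widetilde f$. Apply Lemma 8 at order $k+3$ for $|t|\le\delta^{-1/6}$, and Lemma 9 for larger $|t|$. Fourier inversion gives
$$\|\widetilde f-f_{k+3}\|_\infty\le C\delta^{k+2}.$$

Integrate this over $|x|\le1/\delta$. Outside that interval, both $\widetilde f$ and $|f_{k+3}|$ have mass $O(\delta^{k+1})$, because the moments of $Z$ and the coefficients of $f_{k+3}$ are bounded. Adding the discarded mass $\mathbb E(1-\chi)$, we get
$$\sup_E\Big|\mathbb P(Z\in E)-\int_Ef_{k+3}\Big|\le C\delta^{k+1}\le C\Lambda\delta^{k-2}.$$

Each term of $f_{k+3}-f_k$ is a fixed Hermite function times a product $\prod_i\gamma_{r_i}$ with $\sum_i(r_i-2)\ge k-1$. By (16), $\|f_{k+3}-f_k\|_{L^1}\le C\Lambda\delta^{k-2}$. This proves Theorem 1. ∎

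## 6. Proofs of Theorems 2 and 3

Suppose $R\succeq(1-\vartheta)I$ with $0\le\vartheta\le1$. Then $R'=B+\vartheta I$ is positive semidefinite with diagonal entries $\vartheta$, and $d_i=(R'B)_{ii}$. Cauchy–Schwarz gives $d_i^2\le\vartheta(BR'B)_{ii}$. Therefore
$$\sum_id_i^2\le\vartheta^2a+\vartheta\operatorname{tr}B^3. \tag{19}$$
The choice $\vartheta=1$ is always allowed, and it shows that $|\Theta|\le C\Lambda$.

For $R=R_\rho$ we have
$$a=p(p-1)\rho^2,\qquad\operatorname{tr}B^3=p(p-1)(p-2)\rho^3,\qquad d_i=(p-1)\rho^2. \tag{20}$$

**Proof of Theorem 2(1).** Lemma 7, (1) and the bound $A\ge cm^{-3}$ give
$$\gamma_3=-\Theta+O(\Lambda/m). \tag{21}$$
Apply Theorem 1 with $k=3$, and use
$$\sup_x|(x^2-1)\phi(x)|=\frac1{\sqrt{2\pi}},\qquad\frac12\int|H_3|\phi=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}.$$

**Proof of Theorem 2(2).** We may assume $\varepsilon\le1/3$. Take $\vartheta=2/3-\varepsilon$, and let $b_j\ge-\vartheta$ be the eigenvalues of $B$. By (19),
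$$3a+2\operatorname{tr}B^3-3\sum_id_i^2\ge\sum_jb_j^2\{3-3\vartheta^2+(2-3\vartheta)b_j\}.$$
Since $b_j\ge|b_j|-2\vartheta$, the expression in braces is at least
$$3-4\vartheta+3\vartheta^2+3\varepsilon|b_j|\ge3\varepsilon(1+|b_j|).$$
Hence $\Theta\ge c_\varepsilon\Lambda$. Now use part 1 and (3).

**Proof of Theorem 2(3).** Let $R=R_\rho$ with $\rho\in[1/2,3/4]$. All estimates below are uniform in $\rho$. By (4) and (20), $V=o(s^2)$ and $\tau^2\sim2p^2\rho^2/m$. Since $p\nu\ge m$, we have $\Lambda\le C\delta\le Cm^{-1/2}$. Using (4) again, $A/\tau^3=o(m^{-1/2})$ and $\kappa_4^0/\tau^4=o(1/m)$.

We also have $\operatorname{tr}B^4\sim p^4\rho^4$ and $d_i'\sim p^2\rho^3$. So (20) and Lemma 7 give
$$\sqrt m\,\Theta=\sqrt2\,(2-3\rho)+o(1),\qquad m\gamma_4=2(6-24\rho+20\rho^2)+o(1).$$
By continuity, $\Theta$ vanishes at some $\rho_{m,p}\to2/3$. At that point $\gamma_3=O(m^{-3/2})$ by (21), and $m\gamma_4\to-20/9$. Theorem 1 with $k=4$ yields
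$$d_K(Z,\mathcal N)=\frac{|\gamma_4|}{24}\sup_x|H_3(x)\phi(x)|+O(m^{-3/2}),$$
which proves the claim. ∎

**Proof of Theorem 3.** Put $\theta=2a/(ms^2)$, so that $V/s^2=1-\theta$. Define
$$Q(\theta)=\lambda(1-\theta)^{3/2}+\frac{6\,\theta\sqrt{1-\theta}}{m\sqrt V}+\sqrt{\frac8m}\,\theta^{3/2},\qquad\Omega=\max_{[0,1]}Q .$$
Then $\Omega\ge\max\{\lambda,\sqrt{8/m}\}$. By (3), the error in Theorem 2(1) is $o(\Omega)$, uniformly in $R$. So is the $O(1/m)$ cost of passing to $Z^\circ$. It remains to show that $\sup_R|\Theta|\sim\Omega$ and to evaluate $\Omega$.

*Upper bound.* The three terms of $Q(\theta)$ equal $A/s^3$, $12a/(m^2s^3)$ and $8a^{3/2}/(m^2s^3)$. Since $\operatorname{tr}B^3\le a^{3/2}$, we get $\Theta\le Q(\theta)$. By (19) with $\vartheta=1$,
$$\Theta\ge-\frac{4a^{3/2}}{m^2s^3}\ge-\sqrt{2/m}.$$
Hence $|\Theta|\le\Omega$.

*Lower bound.* Take $R=R_\rho$ with $0\le\rho\le p^{-1/4}$. By (20),
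$$2\operatorname{tr}B^3-3\sum_id_i^2=2a^{3/2}\big(1+O(p^{-1/4})\big),$$
so $\Theta=(1+o(1))Q(\theta)$ uniformly. As $\rho$ varies, $\theta$ covers an interval $[0,\theta_0]$. By (4), $1-\theta_0\le Cp^{-1/2}\log p\to0$. The three coefficients of $Q/\Omega$ are bounded, so these functions are equicontinuous on $[0,1]$. Therefore $\sup_\rho\Theta\sim\Omega$.

*Evaluation.* Let $\Omega_0=4(m+p^2)/\big(p\sqrt{m(m+2p^2)}\big)$. By passing to subsequences, it suffices to treat two cases.

If $p/m$ is bounded below, the middle term of $Q$ is $O(1/p)=o(m^{-1/2})$. The other two terms are convex in $\theta$, so $\Omega\sim\max\{\lambda,\sqrt{8/m}\}$. In this case $\Omega_0\sim\sqrt{8/m}$.

If $p/m\to0$, the relations $|\psi_2(x)|\sim x^{-2}$ and $\psi_3(x)\sim2x^{-3}$ give $V\sim p^2/m^2$ and $\lambda\sim4/p$. With $q=p\sqrt{8/m}$,
$$p\,\Omega\sim\max_{0\le\theta\le1}\big\{(4+2\theta)\sqrt{1-\theta}+q\theta^{3/2}\big\}=\frac{q^2+8}{\sqrt{q^2+4}}=p\,\Omega_0,$$
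the maximum being attained at $\theta=q^2/(q^2+4)$. Also $\Omega_0\ge4/p\sim\lambda$.

In both cases $\Omega\sim\max\{\lambda,\Omega_0\}$. ∎
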